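\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\ptor}{\mathcal{PI}}
\newcommand{\ppia}{\mathrm{P\Pi A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rev}{rev}

\title{Dimension and homology of palindromic Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

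\begin{document}
\maketitle

\begin{abstract}
We compute the cohomological dimension, over any field, of the palindromic Torelli group of every right-angled Artin group. For the free group of rank $n\geq 3$, the integral dimension is $n-2$ and the top homology has infinite rank. In particular, the palindromic Torelli group of $F_3$ is free. For an arbitrary defining graph, we find explicit degrees in which the homology has infinite rank, and we determine exactly when the abelianisation is finitely generated.
\end{abstract}

\section{Introduction}\label{Intro}

Fix a finite simplicial graph $\G$ with vertex set $V$, and let $A_\G$ be the associated right-angled Artin group. An automorphism of $A_\G$ is \emph{palindromic} if it sends each vertex to a word on $V^{\pm1}$ that reads the same in both directions. The palindromic automorphisms acting trivially on $H_1(A_\G,\Z)$ form the \emph{palindromic Torelli group} $\ptor_\G$. This group was introduced by Fullarton--Thomas~\cite{FT}, who gave an infinite generating set for it. When $A_\G$ is the free group $F_n$ we write $\ptor_n$; this case goes back to Collins~\cite{Col95}, and generators were found by Fullarton~\cite{Ful15}.

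The model for these groups is the hyperelliptic Torelli group $\mathcal{SI}_g$ of a closed surface of genus $g$. Mess~\cite{Mes92} proved that $\mathcal{SI}_2$ is free of infinite rank, and Brendle--Childers--Margalit~\cite{BCM13} proved that $\mathcal{SI}_g$ has cohomological dimension $g-1$, with infinitely generated top homology. The corresponding theorems for the Torelli subgroups of $\Out(F_n)$ and of the mapping class group are due to Bestvina--Bux--Margalit~\cite{BBM07,BBM10}. On the palindromic side, Glover--Jensen~\cite{GJ00} showed that the palindromic automorphism group of $F_n$ has virtual cohomological dimension $n-1$. Jensen--McCammond--Meier~\cite{JMM07} used Euler characteristics to show that $\ptor_n$ is not homologically finite for $n\geq3$, an argument which does not say in which degree finiteness fails. Our first theorem settles the dimension and supplies such a degree.

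\begin{maintheorem}\label{free}
For $n\geq3$, the group $\ptor_n$ has cohomological dimension $n-2$, and $H_{n-2}(\ptor_n,\Z)$ has infinite rank.
\end{maintheorem}

By the Stallings--Swan theorem, $\ptor_3$ is therefore a free group of infinite rank, which is the palindromic counterpart of Mess's theorem. It also follows that $\ptor_4$ is not finitely presentable.

For a general graph, the dimension depends on the topology of certain subgraphs. Given a field $\F$ and a graph $\Delta$, let $\lambda_\F(\Delta)$ be the largest $k$ such that the flag complex of some induced subgraph of $\Delta$ has non-zero reduced $\F$-homology in degree $k-1$. This is the \emph{Leray number} of $\Delta$. We allow the empty subgraph, so $\lambda_\F(\Delta)\geq0$, with equality exactly when $\Delta$ is complete or empty. Order $V$ so that $u$ precedes $v$ whenever $\lk(u)\subsetneq\lk(v)$, and let $\Delta_v$ be the subgraph induced by those vertices which come after $v$ and whose links contain $\lk(v)$.

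\begin{maintheorem}\label{dimension}
For every graph $\G$ and every field $\F$,
\[ \cd_\F \ptor_\G=\sum_{v\in V}\lambda_\F(\Delta_v). \]
\end{maintheorem}

Homological finiteness may fail far below this dimension. For distinct non-adjacent vertices $x$ and $y$, put
\[ M(x,y)=\{v\in V\setminus\{x,y\} : \lk(v)\subset\lk(x)\cap\lk(y)\}. \]
We call an integer $k\geq1$ \emph{critical} for $\G$ if, for some such $x$ and $y$, one of the maximal links of members of $M(x,y)$ is the link of exactly $k$ members of $M(x,y)$. For the edgeless graph on $n\geq3$ vertices, the only critical integer is $n-2$.

\begin{maintheorem}\label{infinite}
If $k$ is critical for $\G$, then $H_k(\ptor_\G,\Z)$ has infinite rank.
\end{maintheorem}

If $\G$ has no critical integer then every $\Delta_v$ is complete or empty, and $\ptor_\G$ is trivial. So a non-trivial palindromic Torelli group always has a homology group of infinite rank. In degree one, Theorem~\ref{infinite} accounts for every failure of finiteness.

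\begin{maintheorem}\label{abelianisation}
The abelianisation of $\ptor_\G$ is finitely generated if and only if $1$ is not critical for $\G$.
\end{maintheorem}

For instance, when $A_\G=\Z^2\ast F_r$, the abelianisation of $\ptor_\G$ is finitely generated unless $r$ is $2$ or $3$. We expect $H_i(\ptor_\G,\Z)$ to be finitely generated for every $i$ below the least critical integer. We have proved this only for $i=1$, and we prove no positive result on finite generation or finite presentability of the group $\ptor_\G$ itself.

We prove Theorem~\ref{free} in Section~\ref{Free}, by Morse theory on a space of trees. The use of homology classes to order roses is taken from Bestvina--Bux--Margalit~\cite{BBM07}, and the language of roses and ideal edges from Culler--Vogtmann~\cite{CV86}. The new points are a symmetry under signed permutations, which rules out top-dimensional cycles in descending links, and the identification of a sublevel set which remembers two palindromes rather than just their homology classes. In Section~\ref{Graphs} we deduce Theorems~\ref{dimension} and~\ref{infinite}.

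Theorem~\ref{abelianisation} is proved in Section~\ref{Abelianisation}. Passing from transvections to an arithmetic group by bounded generation is an idea of Gaifullin~\cite{Gai26}, and controlling the support of a module by its arithmetic symmetries goes back to Dimca--Papadima~\cite{DP13}. The closest earlier result is the recent theorem~\cite{Hyp26} that $\mathcal{SI}_g$ has finitely generated abelianisation for $g\geq3$. That work also studies coinvariants of a point-pushing subgroup, as we do in Lemma~\ref{push}.

\section{Preliminaries}\label{Prelims}

In Sections~\ref{Domination} and~\ref{Series} we fix notation and break $\ptor_\G$ into pieces indexed by domination classes. Section~\ref{Commutator} computes the dimension of the commutator subgroup of a right-angled Artin group, and Section~\ref{Trees} describes a contractible complex on which each piece acts. Automorphisms are composed from right to left, and $[a,b]=aba^{-1}b^{-1}$.

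\subsection{Domination and palindromic automorphisms}\label{Domination}

We write $u\leq v$, and say that $v$ \emph{dominates} $u$, if $\lk(u)\subset\st(v)$. This is a preorder on $V$. Each of its equivalence classes spans a complete or an edgeless subgraph, and we call the class \emph{free} in the second case, which includes singletons. We write $u\prec v$ if $u\neq v$ and $\lk(u)\subset\lk(v)$; equivalently, $u$ and $v$ are distinct and non-adjacent, and $u\leq v$. Let $\G_v$ be the subgraph induced by $\{u: v\prec u\}$, and let $A_{\geq v}$ be the subgroup generated by $\{u:v\leq u\}$.

Let $\iota$ be the automorphism inverting every vertex, so that the reverse of $w\in A_\G$ is $w^{\rev}=\iota(w)^{-1}$. A palindromic automorphism is \emph{pure} if it sends each $v$ to an element $wv^{\pm1}w^{\rev}$. These automorphisms form a group $\ppia_\G$ containing $\ptor_\G$ as a normal subgroup. By \cite[Theorem~3.7]{FT}, it is generated by the inversions $\iota_v$ and the automorphisms $P_{uv}\colon u\mapsto vuv$, for distinct $u\leq v$. In particular, $\ppia_\G$ preserves every $A_{\geq v}$. The group $\ptor_\G$ is torsion-free, because the full Torelli group of $A_\G$ is~\cite{Toi13,Wad13}.

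For $h\in A_{\G_v}$, let $\beta_v(h)$ send $v$ to $hvh^{\rev}$ and fix the other vertices. Then $\beta_v$ is an injective anti-homomorphism into $\ppia_\G$, and
\[ B_v:=\beta_v([A_{\G_v},A_{\G_v}]) \]
lies in $\ptor_\G$. If $\phi\in\ppia_\G$ fixes $v$ and preserves both $\langle V\setminus\{v\}\rangle$ and $A_{\G_v}$, then
\begin{equation}\label{conj}
\phi\,\beta_v(h)\,\phi^{-1}=\beta_v(\phi(h)).
\end{equation}

For the free group, $\ppia_n/\ptor_n$ is the level $2$ congruence subgroup $\Lambda_n[2]$ of $\GL(n,\Z)$. By \cite[Theorem~A]{Ful15}, the group $\ptor_n$ is normally generated in $\ppia_n$ by the elements
\begin{equation}\label{gens}
\chi_1=[P_{ij},P_{ik}]\quad\text{and}\quad \chi_2=(P_{jk}P_{ik}^{-1}P_{ki}P_{kj}P_{ij}P_{ji}^{-1})^2,
\end{equation}
as $i,j,k$ range over distinct indices.

\subsection{A normal series}\label{Series}

Let $H$ be a right-angled Artin group, possibly trivial, and let $r\geq1$. We denote by $\Y(H,r)$ the group of pure palindromic automorphisms of $H\ast F_r$ fixing $H$ pointwise, and by $\ptor(H,r)$ its subgroup acting trivially on homology. Thus $\ptor(1,r)=\ptor_r$. By \cite[Lemma~3.10]{FT}, the group $\Y(H,r)$ is generated by the $\iota_u$ and $P_{uv}$, where $u$ is a generator of $F_r$ and $v$ is any other vertex.

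For a free class $c$, let $D_c$ be the set of vertices outside $c$ that dominate it and are not adjacent to it, and let $H_c=\langle D_c\rangle$. Every vertex of $c\cup D_c$ commutes with the common link of the vertices of $c$. Hence each element of $\Y(H_c,|c|)$ extends by the identity to $A_\G$, and we regard $N_c:=\ptor(H_c,|c|)$ as a subgroup of $\ptor_\G$.

\begin{lemma}\label{series}
The group $\ptor_\G$ has a finite normal series whose factors are the groups $N_c$, as $c$ runs over the free classes. These subgroups generate $\ptor_\G$.
\end{lemma}

\begin{proof}
List all classes as $c_1,\dots,c_m$, so that $c_i\leq c_j$ implies $i\leq j$. Let $N^{i}$ consist of the elements of $\ptor_\G$ fixing $c_{i+1}\cup\dots\cup c_m$ pointwise. These vertices generate an invariant subgroup, so $N^i$ is normal. The quotient $N^i/N^{i-1}$ is the group of restrictions of elements of $N^i$ to $A_{\geq v}$, where $v\in c=c_i$.

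If $c$ is not free, then $A_{\geq v}$ is abelian and this quotient is trivial. Otherwise $A_{\geq v}=Z\times(H_c\ast F_{|c|})$, where $Z$ is the free abelian group on the adjacent dominators of $v$. An element of $N^i$ fixes $Z$ and $H_c$, and it preserves $H_c\ast F_{|c|}$ because it is trivial on homology. So $N_c$ maps isomorphically onto $N^i/N^{i-1}$.
\end{proof}

\subsection{Commutator subgroups}\label{Commutator}

We twice use the following observation. Suppose a cell complex $X$ is the union of a well-ordered family of subcomplexes $X_{\leq\eta}$, and write $X_{<\eta}$ for the union of the earlier ones. If $H^i(X_{\leq\eta},X_{<\eta};M)=0$ for every $\eta$, where $M$ is a local system, then $H^i(X;M)=0$. Indeed, a primitive of an $i$-cocycle can be extended one stage at a time.

The next lemma is an instance of Bestvina--Brady Morse theory~\cite{BB97}; compare Panov--Veryovkin~\cite{PV16}.

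\begin{lemma}\label{leray}
Let $H=A_\Delta$ and $\lambda=\lambda_\F(\Delta)$. Then $\cd_\F[H,H]=\lambda$ and $H_\lambda([H,H],\F)\neq0$.
\end{lemma}

\begin{proof}
The universal abelian cover $X$ of the Salvetti complex is a classifying space for $[H,H]$. It is the union of the unit lattice cubes in $\mathbb{R}^\Delta$ whose edge directions form a clique. Each cube has a unique vertex of largest $\ell^1$-norm. Let $X_m$ be the union of the cubes for which this norm is at most $m$.

The cubes with top vertex $a$ correspond to the cliques in the support $J$ of $a$, and their union is a cone on the flag complex $L_J$. So $H^i(X_m,X_{m-1};M)$ is a product of groups $\widetilde H^{i-1}(L_J;M)$, for every $\F[H,H]$-module $M$, and similarly in homology. These groups vanish for $i>\lambda$, which gives the upper bound.

Now choose $J$ and a cycle $z=\sum z_\sigma\sigma$ that is non-zero in $\widetilde H_{\lambda-1}(L_J;\F)$. Write $e_\sigma$ for the cube spanned by $\sigma$ at the origin, and $t_j$ for the unit translations. Then
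\[ \sum_\sigma z_\sigma\prod_{j\in J\setminus\sigma}(t_j-1)\,e_\sigma \]
is a cycle in $X_{|J|}$ whose class relative to $X_{|J|-1}$ is that of $z$. It stays non-zero in $X$, since $H_{\lambda+1}(X,X_{|J|};\F)=0$.
\end{proof}

\subsection{Free products and their trees}\label{Trees}

Let $x_1,\dots,x_r$ be the generators of $F_r$. Put $\widehat H=H\rtimes\langle\iota\rangle$, and set $s_0=\iota$ and $s_i=x_i\iota$. Each $s_i$ is an involution, and
\[ W:=(H\ast F_r)\rtimes\langle\iota\rangle=\widehat H\ast\langle s_1\rangle\ast\dots\ast\langle s_r\rangle. \]
Sending $x_i$ to $wx_iw^{\rev}$ amounts to conjugating $s_i$ by $w$, and inverting $x_i$ amounts to conjugating $s_i$ by $s_0$. Hence, as in \cite{GJ00,JMM07}, we may identify $\Y(H,r)$ with the group of automorphisms of $W$ that fix $\widehat H$ pointwise and preserve the conjugacy class of each $s_i$.

Let $\T$ be the set of minimal simplicial $W$-trees, up to equivariant isomorphism, with trivial edge stabilisers and whose non-trivial vertex stabilisers are exactly the conjugates of the $r+1$ factors. We require vertices with trivial stabiliser to have valence at least $3$. For $T\in\T$, the quotient $T/W$ is a finite tree. It has $r+1$ \emph{marked} vertices $p_0,\dots,p_r$ corresponding to the factors, and these include all of its leaves.

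Write $T'\leq T$ if $T'$ is obtained from $T$ by collapsing edges. The realisation $|\T|$ is the spine of the outer space of this free product, and it is contractible by McCullough--Miller~\cite{MM96} and Guirardel--Levitt~\cite{GL07a,GL07b}. The group $\Y(H,r)$ acts on the poset $\T$.

\begin{prop}\label{stabiliser}
Let $\sigma=(T_0<\dots<T_p)$ be a simplex of $|\T|$, and let $k$ be the valence of $p_0$ in $T_p/W$. Then $p\leq r-k$, and the stabiliser of $T_p$ in $\ptor(H,r)$ has a finite index subgroup isomorphic to $[H,H]^k$.
\end{prop}

\begin{proof}
A branch of $T_p/W$ at $p_0$ containing $m$ other marked vertices has at most $2m-1$ edges. So $T_p/W$ has at most $2r-k$ edges, while $T_0/W$ has at least $r$. This gives the inequality.

Lift $T_p/W$ to a finite subtree $D$ of $T_p$ containing the vertex fixed by $\widehat H$. Then $W$ is the free product of the stabilisers of the vertices of $D$. Given $h_1,\dots,h_k\in\widehat H$, conjugating the stabilisers in the $i$th branch of $D$ by $h_i$ defines an element of $\Y(H,r)$ fixing $T_p$, which we call a twist.

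Any element of $\Y(H,r)$ fixing $T_p$ induces an automorphism of this tree, and is determined by the image of $D$. After composing with a twist, it fixes the $k$ edges of $D$ at the vertex with stabiliser $\widehat H$. The other vertices of $D$ have finite valence, so finitely many images of $D$ remain possible. Thus the twists with all $h_i\in H$ have finite index in the stabiliser.

For an involution $s$ in the $i$th branch, such a twist adds $2[h_i]$ to the homology class of $s\iota$. So it lies in $\ptor(H,r)$ exactly when every $h_i$ lies in $[H,H]$.
\end{proof}

\begin{corollary}\label{relative}
Let $H=A_\Delta$ be non-trivial.
\begin{enumerate}
\item If $H$ is abelian then $\cd_\F\ptor(H,r)\leq r-1$, and otherwise $\cd_\F\ptor(H,r)\leq r\lambda_\F(\Delta)$.
\item Let $H=F_2$ and $\Pi=\prod_{i=1}^r\beta_{x_i}([F_2,F_2])$. Then $H_r(\Pi,\Z)\to H_r(\ptor(F_2,r),\Z)$ is injective.
\end{enumerate}
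\end{corollary}

\begin{proof}
The cohomological dimension of a group acting on a contractible complex is at most the supremum of $\dim\sigma+\cd\mathrm{Stab}(\sigma)$. By Proposition~\ref{stabiliser}, Lemma~\ref{leray} and Serre's theorem on torsion-free finite extensions~\cite{Coh72}, over $\F$ this quantity is at most $r-k+k\lambda_\F(\Delta)$ for some $1\leq k\leq r$. This proves the first part.

For $H=F_2$ the same bound holds over $\Z$, and it equals $r$. So in the equivariant homology spectral sequence~\cite[VII.7]{Bro82} we have $E^1_{pq}=0$ for $p+q>r$, and $E^1_{0,r}$ injects into $H_r(\ptor(F_2,r),\Z)$. Finally, $\Pi$ is the stabiliser of the tree whose quotient is a star with $\widehat H$ at the centre and the groups $\langle s_i\rangle$ at the leaves.
\end{proof}

\section{The palindromic Torelli group of a free group}\label{Free}

In this section we prove Theorem~\ref{free}. Section~\ref{Labels} builds a filtration of $|\T|$, and Section~\ref{Descending} shows that its descending links carry no top-dimensional cycles, which bounds the dimension. Section~\ref{Top} uses an early stage of the same filtration to produce homology.

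Throughout, $n\geq2$, $F=F_n$ and $N=\ptor_n$, and we use Section~\ref{Trees} with $H$ trivial and $r=n$. Since $N$ is torsion-free, Proposition~\ref{stabiliser} shows that it acts freely on $|\T|$.

\subsection{Labels and roses}\label{Labels}

For $T\in\T$, the graph $T/F$ has fundamental group $F$ and carries an involution $\iota$ with quotient $T/W$. Counting signed crossings of an oriented edge $d$ of $T/F$ gives a class $h_d\in\Hom(F,\Z)$. As $\iota$ acts by $-1$ on homology, $h_{\iota d}=-h_d$. So each edge of $T/W$ has a well-defined \emph{label} $\pm h_d$. Labels are preserved by $N$, and the label of an edge is unchanged when other edges are collapsed.

We call $\rho\in\T$ a \emph{rose} if all vertices of $\rho/W$ are marked. The roses are the minimal elements of $\T$. The $n$ edges of $\rho/W$ lift to $n$ circles in $\rho/F$, and their labels form a basis of $\Hom(F,\Z)$.

Let $p$ be a vertex of $\rho/W$ of valence $k$, and let $E_p$ be the set of $2k$ oriented edges of $\rho/F$ issuing from the vertex above $p$. An \emph{ideal edge} at $p$ is a pair $\{\alpha,\iota\alpha\}$ of disjoint subsets of $E_p$ with $|\alpha|\geq2$. We denote it simply by $\alpha$. A family of ideal edges is \emph{compatible} if all the subsets occurring in it are pairwise nested or disjoint. The compatible families form a simplicial complex $L_p$ of dimension $k-2$.

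In a tree $T\geq\rho$, each vertex of $\rho$ is replaced by a finite tree, on which its stabiliser acts with a single fixed point. Every new edge cuts off a subset of $E_p$ from that point. In this way the trees $T>\rho$ correspond to the simplices of the join $L(\rho)$ of the complexes $L_p$. The new edge given by $\alpha$ has label $\pm h_\alpha$, where
\[ h_\alpha=\sum_{d\in\alpha}h_d. \]
The valences in $\rho/W$ sum to $2n$, so $L(\rho)$ has dimension $n-2$.

For $h\in\Hom(F,\Z)$ define
\[ \nu(h)=\Big(h(x_1)^2+h(x_2)^2,\ \sum_{i\geq3}h(x_i)^2\Big)\in\Z^2, \]
where $\Z^2$ is ordered lexicographically. We order the non-zero classes, up to sign, by the value of $\nu$, and break ties arbitrarily. Each value is taken finitely often, so this is a well-ordering. The parallelogram law gives
\begin{equation}\label{convex}
\max\{\nu(h+g),\nu(h-g)\}>\nu(h)\qquad\text{whenever } g\neq0.
\end{equation}
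The \emph{height} of a rose is the list of its labels in decreasing order, and heights are well-ordered lexicographically. An ideal edge $\alpha$ is \emph{ascending} if $\pm h_\alpha$ is larger than $\pm h_d$ for all $d\in\alpha$, and \emph{descending} otherwise. Note that $\pm h_\alpha$ is never a label of $\rho$. Let $L^{\downarrow}(\rho)$ and $L_p^\downarrow$ be the subcomplexes spanned by the descending ideal edges.

\begin{lemma}\label{lowest}
Let $T\geq\rho$. If $T$ has a descending ideal edge, then it collapses to a rose lower than $\rho$. Otherwise, every other rose to which $T$ collapses is strictly higher than $\rho$.
\end{lemma}

\begin{proof}
Suppose $\alpha$ is descending, and choose $d\in\alpha$ with a larger label. Collapse all ideal edges except $\alpha$, and then collapse $d$. The result is a rose in which the label $\pm h_d$ has been replaced by $\pm h_\alpha$.

Suppose instead that all ideal edges of $T$ are ascending, and let $\rho'\leq T$ be another rose. For any $\ell$, the labels of $T$ that are at most $\ell$ lie in the span of the labels of $\rho$ that are at most $\ell$. The labels of $\rho'$ are linearly independent, so its $j$th largest label is at least that of $\rho$, for every $j$. The two lists differ, because $\rho'$ retains an ideal edge.
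\end{proof}

Thus every tree collapses to a unique lowest rose. Let $K_{\leq\eta}$ be the subcomplex of $|\T|$ spanned by the trees whose lowest rose has height at most $\eta$. By Lemma~\ref{lowest}, it is obtained from $K_{<\eta}$ by attaching the cone $|\T_{\geq\rho}|$ for each rose $\rho$ of height $\eta$, and distinct cones meet only inside $K_{<\eta}$. Each cone is attached along the poset of trees having a descending ideal edge. Collapsing ascending ideal edges is a homotopy equivalence from this poset to $L^\downarrow(\rho)$. Hence for any $\Z N$-module $M$,
\begin{equation}\label{step}
H^i(K_{\leq\eta}/N,K_{<\eta}/N;M)\cong\prod_\rho\widetilde H^{i-1}(L^\downarrow(\rho);M),
\end{equation}
where $\rho$ runs over the $N$-orbits of roses of height $\eta$. There is a similar formula in homology.

\subsection{Descending links}\label{Descending}

\begin{prop}\label{nocycles}
For every rose $\rho$, the complex $L^\downarrow(\rho)$ has no non-zero reduced $(n-2)$-cycle over any field.
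\end{prop}

\begin{proof}
The space of such cycles is the tensor product, over the vertices $p$ of $\rho/W$, of the spaces of reduced cycles of $L_p^\downarrow$ in dimension $\dim L_p$. As $n\geq2$, some $p$ has valence $k\geq2$. It suffices to show that $L_p^\downarrow$ has no non-zero reduced $(k-2)$-cycle.

Choose $d\in E_p$ with the largest label. A $(k-2)$-simplex of $L_p$ consists of a subset of $E_p$ of size $k$ that is split in two repeatedly, until singletons are reached. Its members containing $d$ form a chain $\alpha_1\subset\dots\subset\alpha_m$ with $|\alpha_m|=k$. Put $\alpha_0=\{d\}$ and $C_i=\alpha_i\setminus\alpha_{i-1}$, and regard each $C_i$ as equipped with its own repeated splitting. The simplex is determined by the sequence $(C_1,\dots,C_m)$, and we call $m$ its \emph{length}. We need two kinds of codimension one face.
\begin{itemize}
\item For $i<m$, the face omitting $\alpha_i$ lies in exactly three top simplices. They are the given one, the one with $C_i$ and $C_{i+1}$ interchanged, and the shorter one in which they are merged.
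\item The face omitting $\alpha_m$ lies in exactly two top simplices. They are the given one and the one with $C_m$ replaced by $\iota C_m$.
\end{itemize}

Suppose that $z$ is a non-zero cycle, and take a simplex $(C_1,\dots,C_m)$ of least length in its support. Shorter simplices have coefficient zero. So the vanishing of $\partial z$ on the faces above shows that the simplices of length $m$ in the support are closed under interchanging adjacent terms, and under applying $\iota$ to the last term. These operations generate all signed permutations, so the support also contains $(\iota C_1,C_2,\dots,C_m)$.

Thus both $\{d\}\cup C_1$ and $\{d\}\cup\iota C_1$ are descending. Their labels are $\pm(h_d+g)$ and $\pm(h_d-g)$, where $g=\sum_{e\in C_1}h_e\neq0$. By~\eqref{convex}, one of these exceeds $\pm h_d$, which is the largest label at $p$. This is a contradiction.
\end{proof}

\begin{corollary}\label{upper}
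We have $\cd N\leq n-2$. Moreover, for every height $\eta$, the map $H_{n-2}(K_{<\eta}/N,\Z)\to H_{n-2}(N,\Z)$ is injective.
\end{corollary}

\begin{proof}
Each $L^\downarrow(\rho)$ is a finite complex of dimension at most $n-2$. By Proposition~\ref{nocycles} and universal coefficients, its reduced homology and cohomology vanish in degrees at least $n-2$, with arbitrary coefficients. So the groups~\eqref{step} vanish for $i\geq n-1$, and the first claim follows from the observation in Section~\ref{Commutator}. The homological version of~\eqref{step} gives $H_{n-1}(|\T|/N,K_{<\eta}/N;\Z)=0$, which is the second claim.
\end{proof}

In particular, we recover the fact that $\ptor_2$ is trivial.

\subsection{The top homology group}\label{Top}

Now let $n\geq3$ and $F_2=\langle x_1,x_2\rangle$. Let $N'=\ptor(F_2,n-2)$ be the subgroup of $N$ fixing $x_1$ and $x_2$, and let
\[ \Pi=\prod_{j=3}^n\beta_{x_j}([F_2,F_2])\leq N'. \]

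Let $\T_0\subset\T$ consist of the trees all of whose labels satisfy $h(x_1)^2+h(x_2)^2\leq1$. The roses in $\T_0$ are exactly those below a certain height $\eta$. Collapsing the edges whose labels violate the inequality gives an $N$-equivariant deformation retraction of $K_{<\eta}$ onto $|\T_0|$. So by Corollary~\ref{upper},
\begin{equation}\label{inject}
H_{n-2}(|\T_0|/N,\Z)\longrightarrow H_{n-2}(N,\Z)\quad\text{is injective.}
\end{equation}

For $T\in\T$ and $i=1,2$, let $\gamma_i$ be the segment in $T$ from the fixed point of $s_0$ to that of $s_i$. Writing $\bar\gamma_i$ for its image in $T/F$, we have
\begin{equation}\label{loop}
[x_i]=\bar\gamma_i-\iota\bar\gamma_i\in H_1(T/F,\Z).
\end{equation}
Let $\T'$ be the set of $T\in\T_0$ for which each of $\gamma_1$ and $\gamma_2$ maps injectively to $T/W$. This set is invariant under $N'$.

\begin{lemma}\label{component}
The complex $|\T'|$ is a union of components of $|\T_0|$. If $\phi\in N$ and $\phi\T'$ meets $\T'$, then $\phi\in N'$.
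\end{lemma}

\begin{proof}
The set $\T'$ is closed under collapsing. Conversely, suppose that $T\in\T_0$, and that collapsing a single edge $e$ of $T/W$ gives a tree in $\T'$. The image of $\gamma_i$ in $T/W$ crosses every other edge at most once, and its crossings of $e$ are consecutive. It can turn back only at a marked vertex, and $e$ has an unmarked endpoint. So if it is not injective, then it runs along $e$ to a marked vertex and returns, and crosses $e$ nowhere else. In that case $\bar\gamma_i$ arrives along one lift of $e$ and leaves along the other. By~\eqref{loop}, the label of $e$ takes the value $\pm2$ on $x_i$, contrary to $T\in\T_0$. This proves the first statement.

For the second, we have a tree in which the segments from the fixed point of $s_0$ to those of $s_i$ and of $\phi(s_i)$ both map injectively to $T/W$. They have the same image there, namely the segment from $p_0$ to $p_i$. By~\eqref{loop} and the equality $[\phi(x_i)]=[x_i]$, over each oriented edge of this image they both use the lift $d$ in $T/F$ with $h_d(x_i)=1$. So they have the same image in $T/F$. As $T\to T/F$ is a covering and the two segments start at the same point, they coincide. Hence $\phi(s_i)=s_i$ for $i=1,2$.
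\end{proof}

\begin{theorem}\label{topinj}
The map $H_{n-2}(\Pi,\Z)\to H_{n-2}(\ptor_n,\Z)$ is injective.
\end{theorem}

\begin{proof}
Let $S$ be the Bass--Serre tree of $\langle s_1\rangle\ast\langle s_0\rangle\ast\langle s_2\rangle$ whose quotient is a path with $\langle s_0\rangle$ in the middle. The group $\Pi\cong[F_2,F_2]^{n-2}$ acts freely on the contractible space $S^{n-2}$.

A point $(y_3,\dots,y_n)$ of $S^{n-2}$ determines a tree in $\T$: at each $y_j$ attach an edge whose other end is fixed by $s_j$, and extend equivariantly. In this tree $\gamma_1$ and $\gamma_2$ map to embedded paths in the quotient with no common edge, so by~\eqref{loop} the tree lies in $\T'$. Subdivide $S^{n-2}$ according to the order of the images of the $y_j$ along the quotient path. The tree is constant on each open cell, and passing to a face collapses edges. We obtain a $\Pi$-equivariant map $S^{n-2}\to|\T'|$, and hence a map
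\[ H_{n-2}(\Pi,\Z)\longrightarrow H_{n-2}(|\T'|/N',\Z). \]
This is injective, because its composition with the map to $H_{n-2}(|\T|/N',\Z)=H_{n-2}(N',\Z)$ is injective by Corollary~\ref{relative}. By Lemma~\ref{component}, the space $|\T'|/N'$ is a union of components of $|\T_0|/N$. The theorem now follows from~\eqref{inject}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
The group $\Pi$ is a product of $n-2$ free groups of infinite rank, so $H_{n-2}(\Pi,\Z)$ has infinite rank. Combine Theorem~\ref{topinj} with Corollary~\ref{upper}.
\end{proof}

\section{Arbitrary defining graphs}\label{Graphs}

In this section we prove Theorems~\ref{dimension} and~\ref{infinite}. The first combines the normal series of Lemma~\ref{series} with a suitable direct product inside $\ptor_\G$. The second uses a homomorphism to the palindromic Torelli group of a free group.

\begin{proof}[Proof of Theorem~\ref{dimension}]
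Write $\lambda=\lambda_\F$. If the class of $v$ is not free, then $\Delta_v$ is empty. If $c$ is a free class of size $r$, then the graphs $\Delta_v$ for $v\in c$ are obtained from $D_c$ by adding $0,1,\dots,r-1$ isolated vertices. Hence
\[ \sum_{v\in c}\lambda(\Delta_v)=\begin{cases} \max\{r-2,0\} & \text{if $D_c$ is empty,}\\ r-1 & \text{if $D_c$ is non-empty and complete,}\\ r\lambda(D_c) & \text{otherwise.}\end{cases} \]
By Corollaries~\ref{upper} and~\ref{relative}, this number bounds $\cd_\F N_c$ from above. Cohomological dimension is subadditive in extensions, so Lemma~\ref{series} gives the required upper bound.

For the lower bound, let $Y$ be the set of vertices $v$ with $\lambda(\Delta_v)>0$, and let $\Theta_v$ be obtained from $\Delta_v$ by deleting the vertices in $Y$. We claim that $\lambda(\Theta_v)=\lambda(\Delta_v)$.

Delete these vertices one at a time, in increasing order, and let $u$ be the next one. Since $u\in Y$, there are distinct non-adjacent vertices $a,b\in\Delta_u$. They lie in $\Delta_v$, and they have not yet been deleted. Let $J$ be an induced subgraph of what remains, containing $u$, with $\widetilde H_{k-1}(L_J;\F)\neq0$. By Mayer--Vietoris, either $L_{J\setminus\{u\}}$ has non-zero reduced homology in degree $k-1$, or $L_{J\cap\lk(u)}$ has non-zero reduced homology in degree $k-2$. In the second case, $(J\cap\lk(u))\cup\{a,b\}$ spans the suspension of $L_{J\cap\lk(u)}$. Either way, degree $k-1$ is attained without $u$, which proves the claim.

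The subgroups $\beta_v([A_{\Theta_v},A_{\Theta_v}])$, for $v\in Y$, multiply distinct vertices of $Y$ by words in $V\setminus Y$. So they generate their direct product. By Lemma~\ref{leray} and the K\"unneth formula, this subgroup of $\ptor_\G$ has non-zero $\F$-homology in degree $\sum_v\lambda(\Delta_v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Choose $x$, $y$ and $v\in M(x,y)$ of maximal link, such that the set $C$ of members of $M(x,y)$ with the same link as $v$ has size $k$. The vertices of $S=C\cup\{x,y\}$ are pairwise non-adjacent and dominate $v$. Let $q\colon A_{\geq v}\to\langle S\rangle\cong F_{k+2}$ kill all other vertices.

Let $u\geq v$ be a vertex outside $S$. We claim that at most one vertex of $S$ dominates $u$. Otherwise both $x$ and $y$ do. Then $u$ is adjacent to neither of them, since they are not adjacent to each other, and so $u\in M(x,y)$. Also $u\notin\lk(v)$, because $\lk(v)\subset\lk(x)$. Hence $\lk(v)\subset\lk(u)$, and maximality puts $u$ in $C$. This contradiction proves the claim.

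Now let $\phi\in\ptor_\G$. As $\phi(u)\in A_{\geq u}$, the element $q(\phi(u))$ is a power of a single vertex. Its homology class is zero, so it is trivial. Thus $\ptor_\G$ preserves $\ker q$, and we obtain a homomorphism $\ptor_\G\to\ptor_{k+2}$. It carries the subgroup
\[ \prod_{u\in C}\beta_u\big([\langle x,y\rangle,\langle x,y\rangle]\big) \]
isomorphically onto the group $\Pi$ of Theorem~\ref{topinj}. So $H_k(\Pi,\Z)$ injects into $H_k(\ptor_\G,\Z)$.
\end{proof}

\section{The abelianisation}\label{Abelianisation}

One direction of Theorem~\ref{abelianisation} is a case of Theorem~\ref{infinite}, and in this section we prove the other. Section~\ref{Modules} contains two finiteness criteria for modules. In Section~\ref{Pushing} we show that each $B_v$ has finitely generated image in the abelianisation, and in Section~\ref{Conclusion} we apply the criteria to the normal closures of these subgroups.

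\subsection{Two finiteness criteria}\label{Modules}

Let a group act on an abelian group $M$. We say that $a\in M$ is \emph{finite under} an element $g$ if the elements $g^ma$, for $m\in\Z$, span a finitely generated group. Equivalently, $f(g)a=0$ for some monic $f\in\Z[t]$ with constant term $\pm1$. If $a$ is finite under finitely many commuting elements, then its orbit under the group they generate has finitely generated span.

\begin{lemma}\label{support}
Let $\Sigma$ act on $U=\Z^d$ through a finite index subgroup of $\GL(d,\Z)$, and let $M$ be a module over $U\rtimes\Sigma$. Let $M_0\subset M$ be a $\Sigma$-invariant subgroup generated by finitely many elements, each of which is finite under some non-trivial element of $U$. Then $\Z U\cdot M_0$ is a finitely generated abelian group.
\end{lemma}

\begin{proof}
The annihilator $I$ of $M_0$ in $\Z U$ is $\Sigma$-invariant. It contains a product $\prod f_i(u_i)$, where each $u_i\in U$ is non-trivial and each $f_i$ is monic with constant term $\pm1$. Let $\mathfrak p$ be one of the finitely many minimal primes over $I$. It contains some $f_i(u_i)$, and it is invariant under a finite index subgroup of $\Sigma$.

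The elements $u\in U$ such that $u^{\pm1}$ are integral over $\Z$ modulo $\mathfrak p$ therefore form a non-trivial subgroup, invariant under a finite index subgroup of $\GL(d,\Z)$. Such a subgroup has finite index in $U$. So $\Z U/\mathfrak p$ is a finitely generated abelian group. As $\Z U$ is Noetherian, the same holds for $\Z U/I$.
\end{proof}

Let $e_{ij}$ be the elementary matrices in $\SL(r,\Z)$, and let $S_{ij}=e_{ij}^2$. The first step of the next proof is modelled on the fact that the elements of a Lie algebra acting locally finitely on a module form a subalgebra~\cite{Fer90}. The second step follows Gaifullin~\cite{Gai26}.

\begin{lemma}\label{roots}
Let $r\geq3$, and let $M$ be a $\Lambda_r[2]$-module. If $a\in M$ is finite under every $S_{ij}$, then the submodule generated by $a$ is a finitely generated abelian group.
\end{lemma}

\begin{proof}
We first observe that if $a$ is finite under $p$ and $q$, and $z=[q,p]$ commutes with both, then $a$ is finite under $z$. Suppose that $f(p)a=0$, with $f$ monic and $f(0)=\pm1$. Then $f(z^ip)$ kills $q^ia$. For some $m$, the element $a$ is an integer combination of $qa,\dots,q^ma$, so $\prod_{i=1}^mf(z^ip)$ kills $a$. Hence so does the resultant, with respect to $p$, of this product and $f(p)$. That resultant is $\pm\prod_{i}\prod_{\xi}f(z^i\xi)$, where $\xi$ runs over the roots of $f$. It is a polynomial in $z$ with leading and constant coefficients $\pm1$, as required.

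Let $g=e_{kl}^{\pm1}$. If $(i,j)\neq(l,k)$, then $gS_{ij}g^{-1}$ is a product of at most two commuting elements of the form $S_{i'j'}^{\pm1}$, so $a$ is finite under it. For the remaining pair, choose a third index $m$ and apply the observation to the conjugate by $g$ of the relation $S_{lk}^2=[S_{lm},S_{mk}]$. Thus $a$ is finite under every $gS_{ij}g^{-1}$. By induction on word length, this holds for every $g\in\SL(r,\Z)$. The elements of $M$ that are finite under all of these conjugates form a submodule $M'$ containing $a$.

Carter--Keller~\cite{CK83} proved that for $r\geq3$ there is an $L$ such that every element of $\SL(r,\Z)$ is a product of $L$ powers of elementary matrices. Separating the exponents into even parts and remainders, we can write every element of $\Lambda_r[2]$ as $t_1^{b_1}\cdots t_L^{b_L}\gamma$. Here the $t_i$ come from a fixed finite set of conjugates of the $S_{ij}$, and $\gamma$ comes from a fixed finite subset of $\Lambda_r[2]$. The translates of a finitely generated subgroup of $M'$ under any $\langle t_i\rangle$ span a finitely generated subgroup of $M'$. Applying this $L$ times proves the lemma.
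\end{proof}

\subsection{The subgroups $B_v$}\label{Pushing}

For the rest of the paper, we assume that $1$ is not critical for $\G$. We write $\overline{X}$ for the image of $X\subset\ptor_\G$ in $H_1(\ptor_\G,\Z)$. The conjugation action of $\ppia_\G$ on this abelian group factors through the action on $H_1(A_\G,\Z)$.

\begin{lemma}\label{push}
For each $v\in V$, the group $\overline{B}_v$ is finitely generated.
\end{lemma}

\begin{proof}
Let $H=A_{\G_v}$. The abelianisation $\mathcal A$ of $[H,H]$ is a module over $R=\Z[H_1(H,\Z)]$ by conjugation. It is generated by the classes $c_{xy}$ of the commutators $[x,y]$ of vertices, and these satisfy the Jacobi identity
\begin{equation}\label{jacobi}
(1-z)c_{xy}+(1-x)c_{yz}+(1-y)c_{zx}=0.
\end{equation}
The kernel $\mathcal K$ of the surjection $\mathcal A\to\overline B_v$ is an $R$-submodule, since $\beta_v(H)$ normalises $\ptor_\G$.

Let $y,z\in\G_v$ be distinct and non-adjacent, so that $v\in M(y,z)$. As $1$ is not critical, any maximal link in $M(y,z)$ containing $\lk(v)$ belongs to at least two members. So there is $u\in M(y,z)\cap\G_v$. For $f\in\{1,z\}$, put $w=f[z,y]f^{-1}$ and $\phi=\beta_u(w)\in\ptor_\G$.

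The class of $w$ in $\mathcal A$ is $fc_{zy}$, and that of $w^{\rev}=\iota(w)^{-1}$ is $-f^{-1}z^{-1}y^{-1}c_{zy}$. Hence $\phi(u)=w'u$, where $w'$ has class $(f-uf^{-1}z^{-1}y^{-1})c_{zy}$. Now
\[ \phi([u,z])=w'\,[u,z]\,z{w'}^{-1}z^{-1}. \]
By~\eqref{conj}, this element and $[u,z]$ have the same image in $\overline B_v$. After multiplying by the unit $f$, we find that
\[ (1-z)(f^2-uz^{-1}y^{-1})c_{zy}\in\mathcal K. \]
Subtracting the two cases of $f$ gives $(1-z)(1-z^2)c_{zy}\in\mathcal K$. This is also true for adjacent $y$ and $z$, where $c_{zy}=0$.

By~\eqref{jacobi}, the element $(1-z)^2(1-z^2)$ annihilates $\mathcal A/\mathcal K$, for every vertex $z$ of $\G_v$. The quotient of $R$ by these elements is a finitely generated abelian group, and therefore so is $\mathcal A/\mathcal K$.
\end{proof}

\subsection{Large domination classes}\label{Conclusion}

Fix a free class $c$ of size $r\geq4$. We regard $\ppia_r$ as the subgroup of $\ppia_\G$ supported on $c$, so that $\Lambda_r[2]$ acts on $H_1(\ptor_\G,\Z)$.

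\begin{lemma}\label{orbit}
Let $v\in c$, and let $x,y$ be vertices of $\G_v$. The class $a$ of $\beta_v([x,y])$ has a $\Lambda_r[2]$-orbit with finitely generated span.
\end{lemma}

\begin{proof}
By Lemma~\ref{roots}, it is enough to show that $a$ is finite under $P_{uu'}$ for all distinct $u,u'\in c$. If $u'\neq v$, then $P_{uu'}$ normalises $B_v$, and this follows from Lemma~\ref{push}.

The remaining elements $P_{uv}$ generate a group $U\cong\Z^{r-1}$. Its image in $\Lambda_r[2]$ is normalised by the subgroup $\Sigma=\Lambda_{r-1}[2]$ supported on $c\setminus\{v\}$. Let $M_0$ be the span of $\Sigma a$. It lies in $\overline B_v$, so it is generated by finitely many translates of $a$.

Since $r\geq4$, we may pick $u\in c\setminus\{v,x,y\}$. Applying~\eqref{conj} to $P_{uv}=\beta_u(v)$ shows that the commutator of $\beta_v([x,y])$ and $P_{uv}$ lies in $B_u$. So $(P_{uv}-1)a\in\overline B_u$. The group $\overline B_u$ is finitely generated and invariant under $P_{uv}$, so $a$ is finite under $P_{uv}$. Each $\Sigma$-translate of $a$ is thus finite under a non-trivial element of $U$. By Lemma~\ref{support}, the class $a$ is finite under every element of $U$.
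\end{proof}

The generators $\chi_2$ are handled by a symmetry of $W$ which moves $s_0$.

\begin{lemma}\label{freeab}
For $r\geq4$, the group $H_1(\ptor_r,\Z)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $L$ be the normal closure in $\ppia_r$ of the groups $B_{x_j}$. It is normally generated by the elements $\beta_v([x,y])$. By Lemma~\ref{orbit} for the edgeless graph, its image in $H_1(\ptor_r,\Z)$ is finitely generated.

Let $W=\langle s_0\rangle\ast\dots\ast\langle s_r\rangle$. The group $\ptor_r$ maps isomorphically onto the group of outer automorphisms of $W$ that preserve the conjugacy class of each $s_i$ and act by $\pm1$ on $H_1(F_r,\Z)$. The involution $\tau$ interchanging $s_0$ and $s_r$ normalises this group, and also the image of $\ppia_r$. So $\tau L\tau^{-1}$ is normal in $\ppia_r$, and it too has finitely generated image in $H_1(\ptor_r,\Z)$. By~\eqref{gens}, it remains to show that each $\chi_2$ lies in $L\cdot\tau L\tau^{-1}$, which we do for $(i,j,k)=(1,2,3)$. Other triples are obtained by permuting the $x_i$. This replaces $\tau$ by one of finitely many transpositions, so does not affect finite generation.

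The automorphism $\alpha_{ij}=\iota_iP_{ij}$ conjugates $s_i$ by $s_j$ and fixes the other generators of $W$. Both $\iota_i$ and $\iota_j$ conjugate $P_{ij}$ to its inverse, and the other inversions commute with it. Moving inversions to the right gives
\[ \iota_2\,(\alpha_{23}\alpha_{13}\alpha_{31}\alpha_{32}\alpha_{12}\alpha_{21})\,\iota_2=P_{23}P_{13}^{-1}P_{31}P_{32}P_{12}P_{21}^{-1}. \]
The product in parentheses conjugates $s_1$, $s_2$ and $s_3$ by $s_3s_2s_1$. So $\chi_2$ is conjugate to the automorphism that conjugates these three generators by $w=(s_3s_2s_1)^2$, and $w$ lies in the commutator subgroup of $\langle x_1,x_2,x_3\rangle$.

In $\Out(W)$, this automorphism is the product, over $j\notin\{1,2,3\}$, of the automorphisms conjugating $s_j$ alone by $w^{-1}$. For $j\geq4$ the factor is $\beta_{x_j}(w^{-1})\in L$. The factor for $j=0$ is the conjugate by $\tau$ of the factor for $j=r$.
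\end{proof}

\begin{prop}\label{large}
The group $\overline N_c$ is finitely generated.
\end{prop}

\begin{proof}
We first show that $N_c$ is normally generated in $\Y=\Y(H_c,r)$ by $\ptor_r$ and the groups $B_v$ for $v\in c$. Work modulo the normal closure of these $B_v$. The elements $P_{ux}$, for $u\in c$ and $x\in D_c$, now commute, and the inversions normalise the group they generate. For distinct $u,v\in c$, the element $P_{uv}$ commutes with $P_{u'x}$ unless $u'=v$, while
\[ P_{vx}P_{uv}P_{vx}^{-1}=\beta_u(xvx)\equiv P_{uv}P_{ux}^2. \]
So the $P_{ux}$ generate an abelian normal subgroup. Every element of $\Y$ is thus congruent to $\big(\prod P_{ux}^{m_{ux}}\big)\gamma$ for some $\gamma\in\ppia_r$. If it acts trivially on homology, then $\gamma\in\ptor_r$ and every $m_{ux}$ is zero, as required.

Let $M_1$ be the span of $\overline{\ptor}_r$ and of the $\Lambda_r[2]$-orbits of the classes of the $\beta_v([x,y])$, for $v\in c$ and $x,y\in\G_v$. It is finitely generated by Lemmas~\ref{orbit} and~\ref{freeab}. For $x\in D_c$, let $U_x\cong\Z^r$ be generated by the $P_{ux}$ with $u\in c$. By the previous paragraph, $\overline N_c$ is the span of the translates of $M_1$ under the abelian group $\prod_xU_x$. So it suffices to show that every element of $M_1$ is finite under every element of each $U_x$.

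The group $U_x$ normalises each $B_v$, and its image is normalised by $\Lambda_r[2]$. By Lemma~\ref{push}, this deals with the orbits of the $\beta_v([x,y])$. Each generator in~\eqref{gens} involves only three vertices of $c$, so it commutes with $P_{ux}$ for a fourth vertex $u$. Hence $\overline{\ptor}_r$ is generated by finitely many classes, each fixed by a non-trivial element of $U_x$. Lemma~\ref{support} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelianisation}]
If $1$ is critical, then $H_1(\ptor_\G,\Z)$ has infinite rank by Theorem~\ref{infinite}. Suppose that it is not. By Lemma~\ref{series}, it suffices to show that $\overline N_c$ is finitely generated for each free class $c$.

If $c=\{v\}$, then $N_c=B_v$ and Lemma~\ref{push} applies. If $|c|\geq4$, then Proposition~\ref{large} applies. We cannot have $c=\{v,x,y\}$, and we cannot have $c=\{v,x\}$ with some $y\in D_c$: in either case $v$ would be the only member of $M(x,y)$ with the maximal link $\lk(x)$, making $1$ critical. This leaves the case in which $|c|=2$ and $D_c$ is empty, where $N_c=\ptor_2$ is trivial.
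\end{proof}

\end{document}
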